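\documentclass[preprint,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Synchronization of coupled nonidentical dynamical systems through a dressed Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive a master stability function (MSF) for nearly identical oscillators on undirected networks that is exact to first order in the parameter mismatch $\delta$. The mismatch, filtered by a network-independent kernel, adds a diagonal term to the Laplacian, and the MSF of identical systems is evaluated at an extreme eigenvalue of this dressed matrix. For periodic orbits the true exponent exceeds the prediction by at most $C\delta^2$ and, if the critical multiplier is real, falls below it by at most $C\delta^2\ln N$ for $N$ nodes. No spacing of the Laplacian eigenvalues is required. We also prove the first order formula for dominated modes of hyperbolic chaotic attractors. The earlier two-parameter MSF omits a first order term and can give the wrong sign. The most stabilizing mismatch solves a convex problem.
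\end{abstract}

\maketitle

Coupled oscillators can lock to a common motion, whose stability depends both on the oscillators and on the network that joins them \cite{PRK}. For identical systems these two influences separate. Pecora and Carroll \cite{PC} showed that the largest transverse exponent is found by evaluating a single function $\Lambda$, the master stability function (MSF), at the eigenvalues of the coupling matrix.

Real units are never identical. Their mismatch can trigger bursts near unstable periodic orbits \cite{ABS,ROH}. Sun et al.\ \cite{SBN} computed how far it displaces the nodes from their average, and Pereira et al.\ \cite{PERV} proved sufficient conditions for synchronization to persist. The change in the exponent itself was addressed by Acharyya and Amritkar \cite{AA}. They proposed an MSF of two parameters, an eigenvalue $\alpha$ and a projection $\Delta$ of the mismatch, and later extended it to second order and to degenerate eigenvalues \cite{AA2}. Nazerian et al.\ \cite{NPS} gave a second order theory for state-independent Jacobians, and Sugitani et al.\ \cite{SZM} traced stabilization by mismatch to the mixing of modes. Exact reductions are known when all the nodes share one solution \cite{ZM,BMM}, and displaced states have been examined directly in particular models \cite{ZOKM}.

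Two difficulties remain. The expansions of Refs.~\cite{AA,AA2,NPS} evaluate all Jacobians on one common trajectory. But the nodes are displaced at first order in the mismatch, and this changes their Jacobians at the same order. Moreover, the eigenvalues of a large network can be much closer together than the mismatch without being equal, so that neither ordinary nor degenerate perturbation theory applies. We know of no MSF that treats either effect with an error bound.

Here we remove both difficulties for periodic orbits, stable or unstable (Theorem 1), and the first for a class of chaotic attractors (Theorem 2). The outcome is that a network of nonidentical systems has, up to a second order error, the exponent of identical systems coupled through a Laplacian with an added diagonal term. That term is obtained from the mismatch by a kernel $K$ which is computed once for a given oscillator. An exactly solvable example shows that no function of $(\alpha,\Delta)$ can be correct to first order. We then use the result to decide where a given amount of mismatch should be placed, and on which networks it can help at all.

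The network obeys
\begin{equation}
\dot x^i=f(x^i,r_i)-\sum_{j=1}^N L_{ij}h(x^j),\qquad i=1,\ldots,N,
\label{net}
\end{equation}
where $x^i\in\mathbb R^m$ and $f,h$ are smooth. The Laplacian $L$ includes the coupling strength ($L=-\varepsilon G$ in Ref.~\cite{AA}). It is real and symmetric with zero row sums, and has orthonormal eigenvectors $e_k$ with eigenvalues $0=\alpha_1<\alpha_2\le\cdots\le\alpha_N$. The nonzero eigenvalues lie in a fixed compact interval $J\subset(0,\infty)$ of positive length. We measure the parameters from their mean, so that the mismatch is the zero-sum vector $r=(r_1,\ldots,r_N)$. The orthogonal projector onto zero-sum vectors is $Q$.

Let $x(t)$ be a nonconstant solution of $\dot x=f(x,0)$ with period $T$. Subscripts on $f$ and $h$ denote derivatives at $(x(t),0)$, and $\langle\cdot\rangle$ is the time average. With $A=f_x$ and $B=h_x$, the master stability equation for identical systems is
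\begin{equation}
\dot\phi=(A-\alpha B)\phi .
\label{mse}
\end{equation}
Let $\Phi_\alpha(t,t')$ be its propagator and $M(\alpha)=\Phi_\alpha(T,0)$. Then $T\Lambda(\alpha)$ is the logarithm of the spectral radius of $M(\alpha)$. We make three assumptions.

(i) The number $1$ is an algebraically simple eigenvalue of $M(0)$, and is not an eigenvalue of $M(\beta)$ for any $\beta\in J$.

(ii) One endpoint $\alpha_*$ of $J$ is an eigenvalue of $L$, of any multiplicity, and $\Lambda(\beta)<\Lambda(\alpha_*)$ for all other $\beta\in J$.

(iii) The eigenvalues of $M(\alpha_*)$ of largest modulus are a simple real $\sigma_*$ or a simple pair $\sigma_*,\bar\sigma_*$. They are not eigenvalues of $M(0)$, and $\Lambda'\equiv\Lambda'(\alpha_*)\neq0$.

\noindent This is the usual situation in which $\alpha_2$ or $\alpha_N$ limits stability. The value $\Lambda(\alpha_*)$ may have either sign. It may also vanish, as at a period doubling or torus bifurcation.

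To measure the mismatch, fix $p\in[2,\infty]$ and put $\delta=\|r\|_p$. Choose $d>0$ such that $1$ is not an eigenvalue of $M(\zeta)$ for any complex $\zeta$ within distance $d$ of $J$. Let $\Gamma$ be the boundary of this region, and define
\begin{equation}
\kappa=\max_{\zeta\in\Gamma}\|(\zeta-L)^{-1}\|_p ,
\end{equation}
where the operator acts on zero-sum vectors. Up to Theorem 1, all constants $C$ and all $O(\cdot)$ terms depend only on $f$, $h$, the orbit, $J$, $d$ and an upper bound for $\kappa$. We take $\delta$ below a threshold that depends on the same data.

For $p=2$ we have $\kappa\le1/d$ on every network. For $p=\infty$, which allows a mismatch of size $\delta$ at every node, $\kappa$ is bounded on all dense networks. Indeed, suppose that $|L_{ij}|\le c_0/N$ for $i\ne j$, with $c_0\ge\max J$. The numbers $k_i=NL_{ii}/(N-1)$ are Rayleigh quotients of $L$ on zero-sum vectors, so they lie in $J$. All entries of $L-{\rm diag}(k_i)$ have modulus at most $c_0/N$. If $(\zeta-L)a=b$ with $a,b$ zero-sum, then $\|a\|_2\le\|b\|_2/d$, and
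\[
d\,|a_i|\le|b_i|+c_0N^{-1/2}\|a\|_2\le(1+c_0/d)\|b\|_\infty .
\]
Hence $\kappa\le(1+c_0/d)/d$.

We first locate the synchronized state. Write Eq.~(\ref{net}) as $\dot X=F(X)$, and look for a $T$-periodic solution of $\dot X=(1+\omega)F(X)$ of the form $X^i=x+y+z^i$ with $\sum_iz^i=0$. This gives an orbit of the network with period $(1+\omega)T$. The mean and zero-sum parts of the equation are
\begin{eqnarray}
\dot y-Ay-\omega f&=&N^{-1}\textstyle\sum_i n^i,\label{mean}\\
\dot z-(I\otimes A-L\otimes B)z&=&r\otimes f_r+Qn-Lq,\label{trans}
\end{eqnarray}
where
\begin{eqnarray*}
n^i&=&(1+\omega)f(x+y+z^i,r_i)-(1+\omega)f-A(y+z^i)-r_if_r,\\
q^i&=&(1+\omega)[h(x+y+z^i)-h(x+y)]-Bz^i .
\end{eqnarray*}

Both linear operators have bounded inverses. For Eq.~(\ref{mean}), assumption (i) and the Fredholm alternative give a unique constant $\omega$ and a unique periodic $y$ with $\langle\dot x^Ty\rangle=0$, for any periodic right side. For Eq.~(\ref{trans}), let $\mathcal G(\zeta)$ be the inverse of $\partial_t-A+\zeta B$ on periodic functions. It is an integral operator with a bounded kernel, analytic in $\zeta$ on and inside $\Gamma$. The required inverse is
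\[
\frac1{2\pi i}\oint_\Gamma(\zeta-L)^{-1}\otimes\mathcal G(\zeta)\,d\zeta ,
\]
which is bounded by $C\kappa$ in the norm $\sup_t\|z(t)\|_p$. Cauchy's formula also gives $\|LQ\|_p\le C\kappa$.

The functions $n^i$ and $q^i$ vanish, with their first derivatives, when $y,\omega,z^i,r_i$ are zero. Since $Q$ removes constant vectors, in Eq.~(\ref{trans}) we may subtract from $n^i$ its value at $z^i=0$, $r_i=0$. The difference, like $q^i$, then carries a factor $O(|z^i|+|r_i|)$, and so do its derivatives in $y$ and $\omega$. On a ball $\sup|y|+|\omega|+\sup\|z\|_p\le C\delta$, all the nonlinear terms therefore have size $O(\delta^2)$ and Lipschitz constant $O(\delta)$. The contraction principle gives a solution with
\begin{equation}
y,\ \omega=O(\delta^2),\qquad z=\sum_{k\ge2}(e_k^Tr)\,e_k\otimes w_{\alpha_k}+O(\delta^2).
\label{shift}
\end{equation}
Here $w_\beta=\mathcal G(\beta)f_r$ is the periodic solution of the forced equation of Sun et al.\ \cite{SBN},
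\begin{equation}
\dot w_\beta=(A-\beta B)w_\beta+f_r .
\label{resp}
\end{equation}

We next linearize about this displaced orbit. From now on operator norms are Euclidean. Put $D=L-\alpha_*$. Since $\max_i|z^i|=O(\delta)$, the variational equation is $\dot\xi=(I\otimes A-L\otimes B+\mathcal E)\xi$ with
\begin{eqnarray}
\mathcal E&=&{\rm diag}(\mathcal E^i)-D\,{\rm diag}(h_{xx}[z^i,\cdot\,])+O(\delta^2),\label{pert}\\
\mathcal E^i&=&r_if_{xr}+(f_{xx}-\alpha_*h_{xx})[z^i,\cdot\,].\nonumber
\end{eqnarray}
The two terms of $\mathcal E^i$ are of the same order. Only the first is kept in Ref.~\cite{AA}.

Let $\phi(t)$ be the Floquet solution of Eq.~(\ref{mse}) at $\alpha_*$ with multiplier $\sigma_*$. Let $\psi(t)$ be the corresponding adjoint solution, with $\psi^T\phi=1$. Define the kernel
\begin{equation}
K(\alpha_*,\beta)=\langle\psi^Tf_{xr}\phi\rangle+\big\langle\psi^T(f_{xx}-\alpha_*h_{xx})[w_\beta,\phi]\big\rangle ,
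\label{kernel}
\end{equation}
which does not depend on the network, and the filtered mismatch
\begin{equation}
v=K(L)\,r,\qquad K(L)=\sum_{k\ge2}K(\alpha_*,\alpha_k)\,e_ke_k^T .
\end{equation}
By Eq.~(\ref{shift}), $\langle\psi^T\mathcal E^i\phi\rangle=v_i+O(\delta^2)$. In particular $\|v\|_\infty=O(\delta)$.

Let $\mathcal M$ be the monodromy matrix of the network. Its value for $r=0$ is $\mathcal M_0=\sum_ke_ke_k^T\otimes M(\alpha_k)$, and the unperturbed propagator is $\Phi_L=\sum_ke_ke_k^T\otimes\Phi_{\alpha_k}$. Duhamel's formula gives
\[
\mathcal M-\mathcal M_0=\int_0^T\Phi_L(T,t)\,\mathcal E(t)\,\Phi_L(t,0)\,dt+O(\delta^2).
\]
Now $\Phi_L-I\otimes\Phi_{\alpha_*}$ is $D$ times a bounded matrix that commutes with $D$. Also $\psi(0)^T\Phi_{\alpha_*}(T,t)=\sigma_*\psi(t)^T$. With $\Pi=\phi(0)\psi(0)^T$ we obtain
\begin{equation}
P\equiv\frac{\mathcal M-\mathcal M_0}{\sigma_*}={\rm diag}(P^i)+DP_1+P_2D+O(\delta^2),\qquad \Pi P^i\Pi=Tv_i\Pi,
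\label{mono}
\end{equation}
where $P^i$, $P_1$ and $P_2$ are $O(\delta)$.

The blocks of $\mathcal M_0$ are mutually orthogonal. Its resolvent is thus bounded, uniformly in $N$, on any closed set that contains no eigenvalue of any $M(\beta)$ with $\beta\in J\cup\{0\}$. For small $\delta$ the multipliers of the network therefore fall into three groups. The first continues those eigenvalues of $M(0)$ whose modulus is at least $|\sigma_*|$. By (ii) and (iii) these are separated from all transverse multipliers. The second lies in discs about $\sigma_*$ and $\bar\sigma_*$, whose fixed radius we may choose as small as we like. The third has modulus below $|\sigma_*|$ by a fixed margin. We define $\lambda_\perp$ as the largest real part of a Floquet exponent outside the first group. For a stable limit cycle with $\Lambda(\alpha_*)\le0$, the network orbit is linearly stable exactly when $\lambda_\perp<0$.

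To control the second group without any eigenvalue spacing, we compare resolvents. Let $\sigma(\beta)$ and $\Pi(\beta)$ continue $\sigma_*$ and $\Pi$ near $\alpha_*$. Put $\mu=\sigma'(\alpha_*)/(T\sigma_*)$, so that ${\rm Re}\,\mu=\Lambda'$. For small $s>0$ and small $b=\beta-\alpha_*$ with $\beta\in J$,
\[
\big(1+s-M(\beta)/\sigma_*\big)^{-1}=\frac{\Pi(\beta)}{s-T\mu b+O(b^2)}+O(1).
\]
By (ii), $\Lambda'b\le0$, and so $|s-T\mu b|\ge s+T|\Lambda'b|$. Replacing $\Pi(\beta)$ by $\Pi$ and dropping the $O(b^2)$ then costs only $O(1)$. For the remaining $\beta\in J$, and for $\beta=0$, the left side is bounded. Hence
\begin{equation}
R_0\equiv(1+s-\mathcal M_0/\sigma_*)^{-1}=S_0+O(1),\qquad S_0=(s-T\mu D)^{-1}Q\otimes\Pi ,
\label{free}
\end{equation}
with the inverse in $S_0$ taken on zero-sum vectors. Note that $S_0=O(1/s)$, whereas $S_0D=DS_0=O(1)$.

Put $P'=T\,{\rm diag}(v)\otimes\Pi$. Choose $s=C_1\delta$, with $C_1$ so large that $\|R_0P\|\le\frac12$, $\|P'S_0\|\le\frac12$ and $T\|v\|_\infty\le s/2$. Then
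\begin{eqnarray*}
R&\equiv&(1+s-\mathcal M/\sigma_*)^{-1}=(1-R_0P)^{-1}R_0,\\
S&\equiv&S_0(1-P'S_0)^{-1}=(s-TH)^{-1}Q\otimes\Pi,
\end{eqnarray*}
where $H=\mu D+Q\,{\rm diag}(v)\,Q$ acts on zero-sum vectors. Multiplying out verifies the identity
\[
R-S=(1-R_0P)^{-1}\big[R_0-S_0+R_0(P-P')S_0\big](1-P'S_0)^{-1}.
\]
By Eq.~(\ref{free}), replacing $R_0$ by $S_0$ in the last term of the bracket costs $O(\delta/s)$. In $S_0(P-P')S_0$ the diagonal terms cancel by Eq.~(\ref{mono}). The terms containing $D$ give $O(\delta/s)$, and the remainder gives $O(\delta^2/s^2)$. We conclude that
\begin{equation}
R=S+O(1),
\label{key}
\end{equation}
although $R$ and $S$ are each of order $1/\delta$.

The Hermitian part of $H$ is $\Lambda'(\tilde L-\alpha_*)$, where
\begin{equation}
\tilde L=Q\Big[L+\frac{{\rm diag}({\rm Re}\,v)}{\Lambda'}\Big]Q
\label{dressed}
\end{equation}
is the dressed Laplacian, again acting on zero-sum vectors. Let $\tilde\alpha$ be its smallest eigenvalue if $\alpha_*=\min J$, and its largest if $\alpha_*=\max J$. The largest eigenvalue of the Hermitian part of $H$ is then $g=\Lambda'(\tilde\alpha-\alpha_*)$. Since $|g|\le\|v\|_\infty$ and $\Lambda$ is analytic near $\alpha_*$,
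\begin{equation}
\Lambda(\alpha_*)+g=\Lambda(\tilde\alpha)+O(\delta^2).
\label{taylor}
\end{equation}
We now give $\mathbb C^m$ an inner product in which $\Pi$ is orthogonal. This changes norms by a factor independent of $N$, and makes $S$ the orthogonal sum of $(s-TH)^{-1}$ and zero.

For the upper bound, let $\sigma$ be a multiplier in the disc about $\sigma_*$. Those near $\bar\sigma_*$ are the conjugates of these. The number $(1+s-\sigma/\sigma_*)^{-1}$ is a large eigenvalue of $R$. Testing Eq.~(\ref{key}) on a unit eigenvector shows that it equals $1/\tau+O(1)$, where $1/\tau=\xi_0^\dagger(s-TH)^{-1}\xi_0$ for some $|\xi_0|\le1$. Thus $\tau$ is small and
\[
\sigma/\sigma_*=1+s-\tau+O(|\tau|^2).
\]
Put $\eta=(s-TH)^{-1}\xi_0$. Then $1/\bar\tau=\eta^\dagger(s-TH)\eta$ and $|1/\tau|\le|\eta|$. Therefore ${\rm Re}(1/\tau)\ge(s-Tg)/|\tau|^2$, that is, ${\rm Re}\,\tau\ge s-Tg$. Next, $\Lambda'D\le0$ on zero-sum vectors and $T\|v\|_\infty\le s/2$. So the real part of $\eta^\dagger(s-TH)\eta$ is at least $s|\eta|^2/2+T|\Lambda'|\,\eta^\dagger|D|\eta$, while its modulus is at most $3s|\eta|^2/2+T|\mu|\,\eta^\dagger|D|\eta$. This gives $|\tau|\le C\,{\rm Re}\,\tau$. Hence
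\begin{equation}
|\sigma/\sigma_*|\le1+s-{\rm Re}\,\tau+C({\rm Re}\,\tau)^2\le1+Tg+O(\delta^2),
\label{upper}
\end{equation}
because the middle expression decreases with ${\rm Re}\,\tau$ when the disc is small.

For the lower bound, suppose that $\sigma_*$ is real. Then $\mu$ and $v$ are real, and $S$ is Hermitian with largest eigenvalue $1/(s-Tg)$. We use a form of Kahan's theorem \cite{Kahan}: if $S$ is a Hermitian matrix of size $\ell$ and $\|R-S\|\le\epsilon$, then every eigenvalue of $S$ lies within $(1+2\lceil\log_2\ell\rceil)\epsilon$ of an eigenvalue of $R$.

To see this, take an orthonormal basis in which $R$ is upper triangular. The part $U$ of $R$ above the diagonal is also that of $R-R^\dagger$, which has norm at most $2\epsilon$. Repeated halving writes $U$ as a sum of $\lceil\log_2\ell\rceil$ matrices, each made of submatrices of $R-R^\dagger$ in disjoint rows and columns. So $\|U\|\le2\epsilon\lceil\log_2\ell\rceil$. Thus $S$ is within the stated distance of the diagonal matrix $R-U$, and the Bauer--Fike theorem proves the claim.

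With $\ell=mN$, Eq.~(\ref{key}) now shows that $R$ has an eigenvalue $1/(s-Tg)+O(\ln N)$. Here $s/2\le s-Tg\le3s/2$. If $\delta\ln N$ is small, inversion gives a multiplier with
\begin{equation}
\sigma/\sigma_*=1+Tg+O(\delta^2\ln N).
\label{lower}
\end{equation}
The exponent of a multiplier $\sigma$ is $\ln|\sigma|/[(1+\omega)T]$, and $\omega=O(\delta^2)$. Equations (\ref{taylor})--(\ref{lower}) therefore prove our main result.

\medskip
\noindent\textbf{Theorem 1.} \textit{Assume} (i)--(iii). \textit{There are $C,\delta_0>0$, depending on the network only through $J$ and an upper bound for $\kappa$, such that for $\delta\le\delta_0$ the synchronous orbit continues to a periodic orbit of Eq.~(\ref{net}) with}
\begin{equation}
\lambda_\perp\le\Lambda(\tilde\alpha)+C\delta^2 .
\end{equation}
\textit{If $\sigma_*$ is real and also $\delta\ln N\le\delta_0$, then}
\begin{equation}
\lambda_\perp\ge\Lambda(\tilde\alpha)-C\delta^2\ln N .
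\end{equation}
\textit{In particular, $C$ and $\delta_0$ are independent of $N$ for all networks when $\delta=\|r\|_2$, and for all dense networks when $\delta=\|r\|_\infty$.}
\medskip

If the network is fixed and $\alpha_*$ is simple, with unit eigenvector $e$, then $\sigma_*$ is a simple eigenvalue of $\mathcal M_0$. Ordinary perturbation theory applied to Eq.~(\ref{mono}) gives, for real or complex $\sigma_*$,
\begin{equation}
\lambda_\perp=\Lambda(\alpha_*)+\sum_i(e)_i^2\,{\rm Re}\,[K(L)r]_i+O(\delta^2).
\label{simple}
\end{equation}
Keeping only the first term of Eq.~(\ref{kernel}) turns the correction into $\Delta\,{\rm Re}\langle\psi^Tf_{xr}\phi\rangle$, with $\Delta=\sum_i(e)_i^2r_i$. This is the first order prediction of Ref.~\cite{AA}. It is correct when the second term vanishes, for instance when the Jacobians do not depend on the state or when $f_r=0$ on the orbit.

We turn to chaotic motion. Theorem 1 already covers the unstable periodic orbits satisfying (i)--(iii) inside any chaotic attractor. To treat typical trajectories we fix the network. Let $\mathcal A$ be a transitive, uniformly hyperbolic attractor of the isolated system, without equilibria. It has a splitting $E^u\oplus\mathbb Rf\oplus E^s$ and a natural (SRB) measure $\nu_0$. One invariant bundle dominates another if, along every orbit, the largest growth factor of the second divided by the smallest of the first decays at a uniform exponential rate. We replace (i)--(iii) by two assumptions.

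(iv) Equation (\ref{mse}) contracts uniformly over $\mathcal A$ at $\alpha_2,\ldots,\alpha_N$.

(v) At a simple nonzero eigenvalue $\alpha_*$ of $L$, Eq.~(\ref{mse}) has a continuous invariant splitting into a line $E_*$ and a complement. The line dominates its complement, the bundle $E^s$, and Eq.~(\ref{mse}) at all other nonzero eigenvalues.

\noindent These hold, for example, if $h(x)=x$, $\dim E^u=1$, $\alpha_2$ is simple and exceeds all expansion rates, and $E^s$ contracts strongly enough. In Eq.~(\ref{kernel}), $\phi$ now spans $E_*$, $\psi$ annihilates the complement, and $\psi^T\phi=1$. The function $w_\beta$ is the bounded solution of Eq.~(\ref{resp}). The average and the exponent $\Lambda$ refer to $\nu_0$.

We need three standard facts.

(a) Dominated bundles are H\"older continuous. If a H\"older linear equation over $\mathcal A$ has an exponential dichotomy, its Green operator is bounded on the H\"older space $C^\theta(\mathcal A)$ for small $\theta$. This follows by interpolation, since the Green function decays exponentially in time while its H\"older constant grows at most exponentially.

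(b) A hyperbolic attractor is structurally stable and expansive \cite{FH}. Its SRB measure is the unique invariant measure whose entropy equals the mean rate of unstable volume growth. It is the equilibrium state of minus that rate \cite{BR}.

(c) The pressure is analytic on H\"older potentials, and its derivative is the equilibrium state \cite{PP,Contreras}. Averages of H\"older functions are therefore locally Lipschitz in the potential.

\noindent The way we combine them follows Ruelle's work on linear response and on characteristic exponents \cite{Ruelle}.

Regard $y$, $z$ and $\omega$ as functions on $\mathcal A$, and the dot as the derivative along the flow. In Eq.~(\ref{mean}), $\omega$ absorbs the component of the right side along $f$, and $y\in E^u\oplus E^s$ is given by (a). Equation (\ref{trans}) is solved by (iv) and (a). The same contraction then gives Eqs.~(\ref{shift}) and (\ref{pert}) in $C^\theta$. By (iv), the synchronous copy of $\mathcal A$ is a hyperbolic attractor of the identical network. The map $X$ sends its orbits to nearby orbits of the mismatched network. By (b), $X$ is the orbit equivalence of structural stability, up to a shift along orbits. Since $1+\omega>0$, it is a homeomorphism onto the continued attractor.

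Let $V$ be either $e_1\otimes E^u$ or $e\otimes E_*$, and let $W$ be its invariant complement. The perturbed bundle is the graph of a map $Z:V\to W$ that solves
\[
\dot Z-A_WZ+ZA_V=\mathcal E_{WV}+\mathcal E_{WW}Z-Z\mathcal E_{VV}-Z\mathcal E_{VW}Z ,
\]
where $A_V$ and $A_W$ generate the unperturbed dynamics. By (iv) and (v), $W$ is a sum of bundles each of which dominates $V$ or is dominated by it. The left side thus has a dichotomy, and (a) with the contraction principle gives $Z=O(\delta)$ in $C^\theta$. The dynamics on the graph is conjugate to that generated on $V$ by $A_V+\mathcal E_{VV}+\mathcal E_{VW}Z$. Its rate of volume growth therefore changes by ${\rm tr}\,\mathcal E_{VV}+O(\delta^2)$.

For $V=e_1\otimes E^u$ this change is $O(\delta^2)$, because $\sum_ir_i=0$, $\sum_iz^i=0$ and $e_1^TL=0$. For $V=e\otimes E_*$ it is $\sum_i(e)_i^2\,\psi^T\mathcal E^i\phi+O(\delta^2)$, because $e^TD=0$. Under the time change, entropies (by Abramov's formula) and mean growth rates of an invariant measure $\nu$ are both divided by $\int(1+\omega)\,d\nu$. By (b), the SRB measure of the network then corresponds to the equilibrium state $\nu_r$ on $\mathcal A$ of a potential within $O(\delta^2)$ of the unperturbed one. By (c), replacing $\nu_r$ by $\nu_0$ changes the mean growth rate on the perturbed line by $O(\delta^2)$. Domination persists, so this line still carries the largest negative exponent. We have proved the following.

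\medskip
\noindent\textbf{Theorem 2.} \textit{Fix a network satisfying} (iv) \textit{and} (v). \textit{For small mismatch, Eq.~(\ref{net}) has a hyperbolic attractor near the synchronous one. The largest negative Lyapunov exponent $\lambda_\perp$ of its SRB measure obeys Eq.~(\ref{simple}).}
\medskip

The size of the new term can be seen in Stuart--Landau oscillators with shear $c$ and mismatched growth rates,
\begin{equation}
\dot u_j=(1+r_j+i\Omega)u_j-(1+ic)|u_j|^2u_j-\sum_kL_{jk}u_k,\qquad\Omega\ne c .
\end{equation}
Write $u=e^{i(\Omega-c)t}(1+a_1+ia_2)$. In the coordinates $(a_1,a_2)$,
\[
A=\begin{pmatrix}-2&0\\-2c&0\end{pmatrix},\qquad B=f_{xr}=I,\qquad f_r=(1,0)^T .
\]
Thus $\Lambda(\alpha)=-\alpha$, and (i)--(iii) hold with $\alpha_*=\alpha_2$ whenever $\alpha_2\ne2$. Up to exponential factors that cancel, $\phi=(0,1)^T$ and $\psi=(-c,1)^T$. Equation (\ref{resp}) gives $w_\beta=(1,-2c/\beta)^T/(\beta+2)$. The cubic term gives $f_{xx}[a,\phi]=(2ca_1-2a_2,\,-2a_1-2ca_2)^T$, and so $\psi^Tf_{xx}[a,\phi]=-2(1+c^2)a_1$. Therefore
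\begin{equation}
K(\alpha_*,\beta)=1-\frac{2(1+c^2)}{\beta+2}=\frac{\beta-2c^2}{\beta+2}.
\end{equation}
The MSF of Ref.~\cite{AA} is $-\alpha+\Delta$ for this system, which corresponds to $K=1$.

Now take $c=1$ and three nodes, with $L_{12}=L_{23}=-\beta/3$, $L_{13}=-(3-\beta)/6$ and $1<\beta\le3$. The transverse eigenvectors are $(1,0,-1)$ and $(1,-2,1)$, with eigenvalues $1$ and $\beta$. For $r=\Delta\,(1,-2,1)$, the least stable mode has the parameters $(1,\Delta)$ for every $\beta$. Yet Eq.~(\ref{simple}) gives
\begin{equation}
\lambda_\perp=-1+\frac{\beta-2}{\beta+2}\,\Delta+O(\Delta^2).
\end{equation}
The slope is $1/5$ for $\beta=3$ and $-1/7$ for $\beta=3/2$, against the earlier prediction of $1$. No function of $(\alpha,\Delta)$ can thus give even the sign of the effect, and second order corrections cannot repair this.

As an application, we ask how a given amount of mismatch should be distributed. Take a periodic orbit with real $\sigma_*$, and $p=2$. Let $Y$ range over the positive semidefinite matrices of unit trace with $Ye_1=0$, and let $\hat Y$ be the vector of diagonal entries of $Y$. Then $g=\max_Y[\Lambda'\,{\rm tr}(YD)+r^TK(L)\hat Y]$, which is convex in $r$. The minimax theorem gives
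\begin{equation}
\min_{\|r\|_2\le\delta}g=\max_Y\big[\Lambda'\,{\rm tr}(YD)-\delta\,\|K(L)\hat Y\|_2\big].
\label{design}
\end{equation}
The best mismatch is directed along $-K(L)\hat Y$ for a maximizing $Y$, whenever this vector is nonzero. By Theorem 1, this semidefinite program gives the best attainable $\lambda_\perp-\Lambda(\alpha_*)$ to within $O(\delta^2\ln N)$. A similar optimization over diagonal perturbations is used to bound graph cuts \cite{DP}.

For a fixed network and $\delta\to0$, degenerate perturbation theory for the symmetric matrix $H$ confines $Y$ to the eigenspace of $\alpha_*$. The best gain is then $\delta\min_Y\|K(L)\hat Y\|_2+O(\delta^2)$. Suppose that $K(\alpha_*,\alpha_k)\ne0$ for all $k\ge2$. It follows that mismatch can improve stability at first order if and only if no $Y$ supported on this eigenspace has a constant diagonal. This condition does not involve the oscillators.

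On a vertex-transitive network the normalized projector onto the eigenspace has a constant diagonal. There $g\ge0$ for every mismatch, and any gain is $O(\delta^2\ln N)$. Montanari et al.\ \cite{MZM} showed that a symmetric network can benefit from heterogeneity only if the stability exponent is a nonconvex function of the parameters. Under our assumptions such nonconvexity enters only at second order.

Hubs behave differently. Take a star with $N\ge3$ whose least stable mode is $\alpha_N$. Its eigenvector is proportional to $(N-1,-1,\ldots,-1)$, and the other transverse eigenvectors vanish at the hub. Equation (\ref{simple}) becomes
\[
\lambda_\perp=\Lambda(\alpha_N)+\frac{N-2}{N-1}\,r_{\rm hub}\,{\rm Re}\,K(\alpha_N,\alpha_N)+O(\delta^2).
\]
The hub should therefore carry an extreme parameter value, as was found numerically for optimized networks in Ref.~\cite{AA}. Which extreme is decided by the full kernel, and not by its first term.

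In summary, the stability of nearly identical oscillators is governed by the ordinary MSF and the dressed Laplacian (\ref{dressed}). The kernel (\ref{kernel}) accounts for the displacement of the synchronized state, which can reverse the predicted effect of the mismatch. For periodic orbits the error is of second order, up to a factor $\ln N$ on one side, whatever the spacing of the eigenvalues. We do not know whether that factor is necessary. The bounds in the maximum norm require control of $\kappa$, which we have obtained only for dense networks. For chaotic motion the result needs uniform hyperbolicity and a simple dominated mode, so for the R\"ossler system it covers only periodic orbits. Directed networks, and chaotic modes without domination, are not treated here.

\end{document}
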